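\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hb}{\overline H_{\delta,\beta}}
\newcommand{\pileft}{\overleftarrow\pi}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of nonconvex homogenization for controlled RW]
{A short proof of nonconvex homogenization for one-dimensional
controlled random walks in random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K37, 93E20, 35B27.}
\keywords{Random walk in random potential, stochastic optimal control,
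Hamilton-Jacobi, homogenization, corrector, running maximum.}

\begin{abstract}
We consider a random walk on the integers whose drift can be controlled, in a
stationary ergodic potential with arbitrarily long hills and valleys. Yilmaz and
Zeitouni determined the growth rate of its optimal exponential cost, and thereby
homogenized a nonconvex Hamilton-Jacobi difference equation with linear initial
data. We give a short proof of their theorem, including the formulas for the
effective Hamiltonian in all control regimes and the locally uniform
convergence. The main observation is that the running maximum of a corrector for
the walk with constant drift is a subsolution of the controlled problem. Apart
from Birkhoff's ergodic theorem, the proof is elementary and self-contained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Controlled random walks in random potential}

Fix a probability space $(\Omega,\mathcal F,\PP)$, a map $T:\Omega\to\Omega$
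that is invertible, measure-preserving and ergodic, and a measurable function
$V:\Omega\to[0,1]$. The potential at the site $x\in\Z$ is $V_x=V(T^x\omega)$.
We usually omit the environment $\omega$ from the notation. The model has three
parameters: $\delta\in[0,1]$, $\beta>0$ and $\theta\in\R$.

A policy $\pi$ with horizon $n$ assigns to each time $0\le i<n$ and each site
$y\in\Z$ a number
\[
\pi_i(y)\in I_\delta:=\left[\tfrac{1-\delta}2,\tfrac{1+\delta}2\right],
\]
which may depend measurably on $\omega$. A walk that is at $y$ at time $i$ moves
to $y+1$ with probability $\pi_i(y)$, and to $y-1$ otherwise. Write $E_x^\pi$
for expectation when this walk starts at $x$ and $\omega$ is fixed. The
logarithmic cost of $\pi$ and the optimal logarithmic cost are
\begin{equation}\label{cost}
u^\pi(n,x)=\log E_x^\pi\left[e^{\beta\sum_{i=0}^{n-1}V_{X_i}+\theta X_n}\right]
\qquad\text{and}\qquad u(n,x)=\inf_\pi u^\pi(n,x).
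\end{equation}

\subsection{Overview}

Yilmaz and Zeitouni \cite{YZ} proved that, almost surely,
\begin{equation}\label{expansion}
u(n,x)=n\Hb(\theta)+\theta x+o(n+|x|)\qquad\text{as }n+|x|\to\infty,
\end{equation}
and they expressed the deterministic function $\Hb$, called the effective
Hamiltonian, in terms of the uncontrolled walk. The purpose of this paper is to
give a simpler proof of their result under the same hypotheses. The precise
statement is Theorem \ref{main}, and Section \ref{previous} compares our proof
with the earlier ones.

\subsection{Assumptions on the potential}

For $h\in(0,1)$, call an interval of integers an $h$-valley if $V_y\le h$ at all
of its sites, and an $h$-hill if $V_y\ge h$ at all of its sites. As in
\cite{YZ}, we assume throughout that, for all $h\in(0,1)$ and
$\ell\in\mathbb N$,
\begin{equation}\label{hv}
\PP([0,\ell]\text{ is an $h$-valley})>0\qquad\text{and}\qquad
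\PP([0,\ell]\text{ is an $h$-hill})>0.
\end{equation}
In particular, $V$ has essential infimum $0$ and essential supremum $1$, and
$0<\EE[V]<1$.

\subsection{Special case: No control}

When $\delta=0$, the only policy is simple symmetric random walk, for which we
write $E_x$.

\begin{theorem}[No control]\label{nocontrol}
Assume \eqref{hv}, and let $\delta=0$ and $\beta>0$. There is a deterministic
even function $\Lambda_\beta$ such that, for each $\theta\in\R$,
\eqref{expansion} holds almost surely with
$\overline H_{0,\beta}=\Lambda_\beta$. In particular,
\[
\Lambda_\beta(\theta)=\lim_{n\to\infty}\frac1n\log
E_0\left[e^{\beta\sum_{i=0}^{n-1}V_{X_i}+\theta X_n}\right]
\qquad\text{almost surely.}
\]
\end{theorem}

The function $\Lambda_\beta$ is the tilted free energy. Its existence predates
\cite{YZ}; see \cite{Zer,Flu,Yil}. We prove Theorem \ref{nocontrol} in Section
\ref{secno} without appealing to these works.

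\section{Results}

\subsection{The effective Hamiltonian}

Set
\[
c=\frac12\log\frac{1+\delta}{1-\delta},\qquad \kappa=\log\cosh c,\qquad
b=\beta-\kappa,\qquad b^+=\max\{b,0\}.
\]
When $\delta=1$, this means that $c=\kappa=\infty$, $b=-\infty$ and $b^+=0$.

\begin{theorem}[Yilmaz and Zeitouni \cite{YZ}]\label{main}
Assume \eqref{hv}, and let $\delta\in[0,1]$, $\beta>0$ and $\theta\in\R$.
Almost surely, \eqref{expansion} holds, and
\begin{equation}\label{limit}
\lim_{\ep\to0}\ep\,u(\lfloor t/\ep\rfloor,\lfloor x/\ep\rfloor)
=t\Hb(\theta)+\theta x
\end{equation}
uniformly for $(t,x)$ in compact subsets of $[0,\infty)\times\R$. The effective
Hamiltonian is as follows.
\begin{itemize}
\item[(a)] (No control.) If $\delta=0$, then
$\Hb(\theta)=\Lambda_\beta(\theta)$.
\item[(b)] (Full control.) If $\delta=1$, then
$\Hb(\theta)=\min\{0,\beta\EE[V]-|\theta|\}$.
\item[(c)] (Weak control.) If $0<\delta<1$ and $\beta\ge\kappa$, then
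\[
\Hb(\theta)=\begin{cases}
\beta-\kappa&\text{if }|\theta|<c,\\
\Lambda_\beta(|\theta|-c)-\kappa&\text{if }|\theta|\ge c.\end{cases}
\]
\item[(d)] (Strong control.) If $0<\delta<1$ and $\beta<\kappa$, then the
equation $\Lambda_\beta(\bar\theta-c)=\kappa$ has exactly one solution
$\bar\theta\in(0,c)$, and
\[
\Hb(\theta)=\begin{cases}
0&\text{if }|\theta|<\bar\theta,\\
\Lambda_\beta(|\theta|-c)-\kappa&\text{if }|\theta|\ge\bar\theta.\end{cases}
\]
\end{itemize}
\end{theorem}

We will obtain (b), (c) and (d) from a single formula. For $\theta\ge0$, let
\[
\Gamma(\theta)=\begin{cases}
\Lambda_\beta(\theta-c)-\kappa&\text{if }\delta<1,\\
\beta\EE[V]-\theta&\text{if }\delta=1.\end{cases}
\]
The formula is
\begin{equation}\label{unified}
\Hb(\theta)=\begin{cases}
\min\{\Gamma(\theta),b^+\}&\text{if }0\le\theta<c,\\
\Gamma(\theta)&\text{if }\theta\ge c.\end{cases}
\end{equation}

\subsection{Asymptotically optimal policies}

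The proof also recovers the two kinds of policies found in \cite{YZ}. Let
$\pileft_i(y)=\frac{1-\delta}2$ for all $i$ and $y$. For $z\in\Z$, let
$\pi^z_i(y)=\frac{1+\delta}2$ if $y<z$ and $\pi^z_i(y)=\frac{1-\delta}2$ if
$y\ge z$. Thus $\pileft$ pushes the walk to the left, and $\pi^z$ pushes it
towards $z$. We state the result for $\theta\ge0$; the other case is its mirror
image.

\begin{proposition}\label{policies}
Assume \eqref{hv}, and let $\delta\in(0,1]$, $\beta>0$ and $\theta\ge0$.
If $\Hb(\theta)=\Gamma(\theta)$, then $u^{\pileft}(n,x)=u(n,x)+o(n+|x|)$ almost
surely. Otherwise, there is a constant $C$ such that, almost surely and for
every integer $\ell\ge2$,
\[
u^{\pi^z}(n,x)\le u(n,x)+Cn/\ell+o(n+|x|),
\]
where $z$ is a site nearest to $x$ for which $[z-\ell,z+\ell]$ is a
$(1/\ell)$-valley.
\end{proposition}

\subsection{Homogenization of the Bellman equation}

For $f:\Z\to\R$, let $\nabla f(x)=\frac12(f(x+1)-f(x-1))$ and
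$\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. As we recall in Section \ref{secbellman},
$u$ solves the Hamilton-Jacobi (HJ) difference equation
\[
u(n+1,x)-u(n,x)=\tfrac12\Delta u(n,x)+K(\nabla u(n,x))+\beta V_x,
\qquad u(0,x)=\theta x,
\]
where
\begin{equation}\label{K}
K(\xi)=\log(\cosh\xi-\delta|\sinh\xi|)=\begin{cases}
\log\cosh(|\xi|-c)-\kappa&\text{if }\delta<1,\\
-|\xi|&\text{if }\delta=1.\end{cases}
\end{equation}
The function $K$ is not convex when $\delta>0$. The right-hand side of
\eqref{limit} solves $\partial_tv=\Hb(\partial_xv)$ with $v(0,x)=\theta x$, so
Theorem \ref{main} is a homogenization theorem for linear initial data.

\subsection{Some previous results and proofs}\label{previous}

The original proof \cite{YZ} is probabilistic. It constructs correctors for the
uncontrolled walk from hitting times. On valleys it uses large deviation
estimates for the number of excursions of a reflected walk, and on hills it
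combines a confinement estimate with the Azuma-Hoeffding inequality. In the
strong control regime, it bounds the increments of the correctors in order to
transfer them to the controlled problem, and it reaches the central flat piece
by lowering $\beta$. Full control and locally uniform convergence each need a
further argument. Kosygina, Yilmaz and Zeitouni \cite{KYZ} carried this strategy
over to Brownian motion.

The closest work to ours is that of Davini and Kosygina \cite{DK22}. They
simplified the proof in \cite{KYZ}, and extended it to a larger class of viscous
HJ equations, by comparing with sub- and supersolutions. Their argument uses the
homogenization of convex equations, the existence theorem for correctors of
Cardaliaguet and Souganidis \cite{CS}, derivative estimates for these
correctors, and a reduction from \cite{DK17}. More general one-dimensional
viscous equations were later homogenized in \cite{DKY,Dav,KY,Jin}, and the
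first-order case goes back to \cite{ATY}. These papers treat differential
equations, and we use none of their results.

We borrow two ideas. The hitting time construction of correctors in Lemma
\ref{correctors} is from \cite{YZ}, and the exponent $\gamma$ there is a
Lyapunov exponent of the kind studied in \cite{Zer}. The use of explicit
barriers on hills and valleys is from \cite{DK22}, and Lemma \ref{barriers} is a
lattice version of it.

The main new step is Lemma \ref{runmax} on running maxima, which we have not
found in the literature. It replaces both the estimates on the increments of the
correctors and the variation of $\beta$, and it covers strong and full control
together. We also take envelopes of the barriers over all hills or all valleys.
This makes every comparison function asymptotically linear, so that locally
uniform convergence needs no separate proof.

\section{Summary of the proofs}

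Let $S$ be the one-step Bellman operator. Suppose that
$f(x)=\theta x+o(|x|)$ and $Sf\le f+\lambda$. Iterating this inequality shows
that $u$ grows at rate at most $\lambda$, with an error that is uniform in the
starting point. The reverse inequality gives a lower bound. So it is enough to
exhibit suitable functions $f$, and we use three kinds.
\begin{itemize}
\item[(i)] Rounded corners placed on hills give the lower bound $b$. Placed on
valleys, they give the upper bound $b^+$ for $|\theta|\le c$.
\item[(ii)] Correctors for the policy $\pileft$ give the upper bound
$\Gamma(\theta)$. If $\Gamma(\theta)>b$ and $\theta\ge c$, they are
nondecreasing. Then $\pileft$ is the minimizing choice in $S$, and the bound is
sharp.
\item[(iii)] If $\Gamma(\theta)>b$ and $0<\theta<c$, a corrector need not be
monotone, but its running maximum is. The running maximum gives the lower bound
$\min\{\Gamma(\theta),0\}$.
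\end{itemize}
Together, these bounds give \eqref{unified}.

\section{Comparison and general bounds}\label{secbellman}

\subsection{The Bellman operator}

For $f:\Z\to\R$ and $q\in[0,1]$, define
\[
L_qf(x)=\beta V_x+\log\left(qe^{f(x+1)}+(1-q)e^{f(x-1)}\right),\qquad
Sf(x)=\min_{q\in I_\delta}L_qf(x),
\]
and write $L=L_{(1-\delta)/2}$. These operators preserve order and commute with
the addition of constants, and their value at $x$ depends on $f$ only through
$f(x\pm1)$. The minimum is attained at $q=\frac{1-\delta}2$ if
$f(x+1)\ge f(x-1)$, and at $q=\frac{1+\delta}2$ if $f(x+1)\le f(x-1)$. Hence
\begin{equation}\label{SL}
Sf\le Lf,\quad\text{with equality if $f$ is nondecreasing.}
\end{equation}
Substituting $f(x\pm1)=f(x)+\frac12\Delta f(x)\pm\nabla f(x)$ gives
\begin{equation}\label{SK}
Sf(x)-f(x)=\tfrac12\Delta f(x)+K(\nabla f(x))+\beta V_x.
\end{equation}

Let $u_0(x)=\theta x$. By the Markov property,
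$u^\pi(n,\cdot)=L_{\pi_0}\cdots L_{\pi_{n-1}}u_0$, where $L_{\pi_i}$ uses
$q=\pi_i(x)$ at the site $x$. This is at least $S^nu_0$. Equality holds if
$\pi_i(x)$ is the minimizer described above for $f=S^{n-1-i}u_0$, with ties
resolved in favor of $\frac{1-\delta}2$, and this choice is measurable in
$\omega$. Therefore $u(n,\cdot)=S^nu_0$.

\begin{definition}
A function $f:\Z\to\R$ has slope $\theta$ if $f(x)=\theta x+o(|x|)$ as
$|x|\to\infty$. For fixed $\omega$, let
\begin{align*}
H^U(\theta)&=\inf\{\lambda\in\R:\ Sf\le f+\lambda
\text{ for some $f$ with slope $\theta$}\},\\
H^L(\theta)&=\sup\{\lambda\in\R:\ Sf\ge f+\lambda
\text{ for some $f$ with slope $\theta$}\}.
\end{align*}
\end{definition}

\begin{lemma}\label{comparison}
If $H^U(\theta)\le a\le H^L(\theta)$ for some $a\in\R$, then
$u(n,x)=na+\theta x+o(n+|x|)$.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose $f$ with slope $\theta$ such that $Sf\le f+a+\eta$. Let
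$N=n+|x|$ and $M_N=\max_{|y|\le N}|f(y)-\theta y|$, so that $M_N=o(N)$. The
value $S^nu_0(x)$ depends only on the restriction of $u_0$ to $[-N,N]$, where
$u_0\le f+M_N$. Hence
\[
u(n,x)\le S^nf(x)+M_N\le f(x)+n(a+\eta)+M_N\le na+\theta x+\eta N+2M_N.
\]
Since $\eta$ is arbitrary, this proves the upper bound. Reversing the
inequalities proves the lower bound.
\end{proof}

\subsection{Hills and valleys}

\begin{lemma}\label{barriers}
Almost surely, $H^L(\theta)\ge b$ for all $\theta\in\R$, and
$H^U(\theta)\le b^+$ whenever $|\theta|\le c$.
\end{lemma}

\begin{proof}
We show that, for every finite $r\ge|\theta|$,
\begin{equation}\label{AB}
\begin{aligned}
H^U(\theta)&\le A:=\max\Big\{\max_{[-r,r]}K,\ \beta+K(r)\Big\},\\
H^L(\theta)&\ge B:=\min\Big\{\beta+\min_{[-r,r]}K,\ K(r)\Big\}.
\end{aligned}
\end{equation}
This suffices, by \eqref{K}. Indeed, if $\delta<1$, then $A=b^+$ for $r=c$, and
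$B=b$ for large $r$. If $\delta=1$, then $A=0=b^+$ for
$r=\max\{|\theta|,\beta\}$, and the bound $H^L(\theta)\ge b$ is trivial.

Fix an integer $\ell\ge2$. The even function
$g(x)=r\sum_{j=0}^{|x|-1}\min\{j/\ell,1\}$ satisfies
\[
r(|x|-\ell)\le g(x)\le r|x|,\qquad 0\le\Delta g(x)\le r/\ell,\qquad
|\nabla g(x)|\le r,
\]
and $|\nabla g(x)|=r$ when $|x|>\ell$. Let $Z$ be the set of $z$ such that
$[z-\ell,z+\ell]$ is a $(1/\ell)$-valley. By \eqref{hv} and the ergodic theorem,
$Z$ almost surely has a positive asymptotic density on each half-line. So, for
every $\eta>0$, it meets the interval between $x$ and $(1+\eta)x$ once $|x|$ is
large. In other words, $\operatorname{dist}(x,Z)=o(|x|)$.

For $z\in Z$, put $f_z(x)=\theta z+g(x-z)$. Since $|\theta|\le r$,
\begin{equation}\label{fz1}
\theta x-r\ell\le f_z(x)\le\theta x+2r|x-z|.
\end{equation}
Now apply \eqref{SK}. If $|x-z|\le\ell$, then $V_x\le1/\ell$ and
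$|\nabla f_z(x)|\le r$. If $|x-z|>\ell$, then $V_x\le1$ and
$K(\nabla f_z(x))=K(r)$. In both cases,
\begin{equation}\label{fz2}
Sf_z(x)\le f_z(x)+A+(r+\beta)/\ell.
\end{equation}
The function $f=\inf_{z\in Z}f_z$ is finite and has slope $\theta$ by
\eqref{fz1}. It also satisfies \eqref{fz2}, because $Sf\le Sf_z$ for every
$z\in Z$. Letting $\ell\to\infty$ gives $H^U(\theta)\le A$.

For the second bound, let $Z$ instead be the set of $z$ such that
$[z-\ell,z+\ell]$ is a $(1-1/\ell)$-hill, and put $f_z(x)=\theta z-g(x-z)$.
The same computations give
\[
\theta x-2r|x-z|\le f_z(x)\le\theta x+r\ell\qquad\text{and}\qquad
Sf_z\ge f_z+B-(r+\beta)/\ell.
\]
Thus $f=\sup_{z\in Z}f_z$ has slope $\theta$ and satisfies the last inequality.
Letting $\ell\to\infty$ gives $H^L(\theta)\ge B$.
\end{proof}

\section{No control}\label{secno}

\subsection{The correctors}

Let $\tau$ be the first time simple symmetric random walk visits $1$. It is
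finite with probability one. For $\lambda\ge\beta$, define
\[
\rho_\lambda(\omega)=E_0\left[e^{\sum_{i=0}^{\tau-1}(\beta V_{X_i}-\lambda)}\right]
\qquad\text{and}\qquad \gamma(\lambda)=-\EE[\log\rho_\lambda].
\]
Every term in the exponent is nonpositive, and $\tau=1$ with probability $1/2$.
Hence
\begin{equation}\label{rho}
\tfrac12e^{-\lambda}\le\rho_\lambda\le e^{\beta V_0-\lambda}\le1.
\end{equation}

\begin{lemma}\label{correctors}
\begin{itemize}
\item[(a)] The function $\gamma$ is continuous and strictly increasing on
$[\beta,\infty)$. Moreover, $\gamma(\lambda)\ge\lambda-\beta\EE[V]>0$ and
$\cosh\gamma(\lambda)<e^\lambda$.
\item[(b)] For each $\lambda\ge\beta$, there almost surely exist functions
$f_\pm$ with slopes $\pm\gamma(\lambda)$ such that
$L_{1/2}f_\pm=f_\pm+\lambda$ and $f_+$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\rho(x)=\rho_\lambda(T^x\omega)$. A walk that steps from $x$ to $x-1$
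must return to $x$ before it reaches $x+1$. The strong Markov property therefore
gives $\rho(x)=\frac12e^{\beta V_x-\lambda}(1+\rho(x-1)\rho(x))$, that is,
\begin{equation}\label{riccati}
\rho(x)^{-1}+\rho(x-1)=2e^{\lambda-\beta V_x}.
\end{equation}

(a) Continuity follows from \eqref{rho} and bounded convergence, strict
monotonicity from $\tau\ge1$, and the lower bound from \eqref{rho}. By Jensen's
inequality, stationarity and \eqref{riccati},
\[
\cosh\gamma(\lambda)\le\EE[\cosh\log\rho_\lambda]
=e^\lambda\,\EE[e^{-\beta V}]<e^\lambda.
\]

(b) Define $\phi:\Z\to(0,\infty)$ by $\phi(0)=1$ and
$\phi(x+1)=\phi(x)/\rho(x)$. Then \eqref{riccati} reads
\begin{equation}\label{linear}
\phi(x+1)+\phi(x-1)=2e^{\lambda-\beta V_x}\phi(x).
\end{equation}
So $f_+=\log\phi$ satisfies $L_{1/2}f_+=f_++\lambda$. It is nondecreasing by
\eqref{rho}, and it has slope $\gamma=\gamma(\lambda)$ by the ergodic theorem.

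We get a second solution by the classical reduction of order. Let
\[
s(x)=\sum_{y\ge x}\frac1{\phi(y)\phi(y+1)}\qquad\text{and}\qquad\psi=\phi s.
\]
The logarithm of the summand has slope $-2\gamma$. For each
$\eta\in(0,2\gamma)$, there is thus a $C$ such that the term with index $y\ge x$
is at most
\[
Ce^{-2\gamma y+\eta|y|}\le Ce^{-2\gamma x+\eta|x|}e^{-(2\gamma-\eta)(y-x)}.
\]
Hence the series converges. Since $s(x)$ is also at least its first term,
$\log s$ has slope $-2\gamma$. Finally,
$\psi(x\pm1)=\phi(x\pm1)s(x)\mp1/\phi(x)$, so $\psi$ solves \eqref{linear} as
well. Take $f_-=\log\psi$, which has slope $-\gamma$.
\end{proof}

\subsection{The tilted free energy}

By Lemma \ref{correctors}(a), we may define an even function by
\begin{equation}\label{Lambda}
\Lambda_\beta(\theta)=\min\{\lambda\ge\beta:\ \gamma(\lambda)\ge|\theta|\}.
\end{equation}
It equals $\beta$ when $|\theta|\le\gamma(\beta)$, and it equals
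$\gamma^{-1}(|\theta|)>\beta$ otherwise.

\begin{lemma}\label{free}
For each $\theta\in\R$, there almost surely exists an $f$ with slope $\theta$
such that $L_{1/2}f\le f+\Lambda_\beta(\theta)$. If
$\Lambda_\beta(\theta)>\beta$, then equality holds, and if also $\theta>0$, then
$f$ is nondecreasing.
\end{lemma}

\begin{proof}
Apply Lemma \ref{correctors}(b) with $\lambda=\Lambda_\beta(\theta)$. Choose
$p\in[0,1]$ with $(2p-1)\gamma(\lambda)=\theta$, and let $f=pf_++(1-p)f_-$. Then
$f$ has slope $\theta$, and H\"older's inequality gives
\[
L_{1/2}f\le pL_{1/2}f_++(1-p)L_{1/2}f_-=f+\lambda.
\]
If $\lambda>\beta$, then $\gamma(\lambda)=|\theta|$, so $f=f_+$ for $\theta>0$
and $f=f_-$ for $\theta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocontrol}]
Here $S=L_{1/2}$ and $b=\beta$. Lemma \ref{free} gives
$H^U(\theta)\le\Lambda_\beta(\theta)$. The bound
$H^L(\theta)\ge\Lambda_\beta(\theta)$ follows from Lemma \ref{free} if
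$\Lambda_\beta(\theta)>\beta$, and from Lemma \ref{barriers} if
$\Lambda_\beta(\theta)=\beta$. Now apply Lemma \ref{comparison}.
\end{proof}

\section{Full and partial control}

In this section, $\delta\in(0,1]$. Note that $\Gamma(\theta)\ge b$ for all
$\theta\ge0$.

\subsection{Constant drift}

\begin{lemma}\label{drift}
For each $\theta\ge0$, there almost surely exists an $f$ with slope $\theta$
such that $Lf\le f+\Gamma(\theta)$. If $\Gamma(\theta)>b$, then equality holds,
and if also $\theta\ge c$, then $f$ is nondecreasing.
\end{lemma}

\begin{proof}
Suppose $\delta<1$. Let $f_0$ be the function with slope $\theta-c$ from Lemma
\ref{free}, and put $f(x)=f_0(x)+cx$. Since
$\frac{1\pm\delta}2=\frac12e^{\pm c-\kappa}$, we have
\[
Lf-f=L_{1/2}f_0-f_0-\kappa.
\]
The condition $\Gamma(\theta)>b$ means that $\Lambda_\beta(\theta-c)>\beta$,
which rules out $\theta=c$. So all the claims follow from Lemma \ref{free}.

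If $\delta=1$, then $Lf(x)=\beta V_x+f(x-1)$. Define $f$ by $f(0)=0$ and
$f(x)-f(x-1)=\beta V_x-\Gamma(\theta)$. Then $Lf=f+\Gamma(\theta)$, and $f$ has
slope $\theta$ by the ergodic theorem. The case $\theta\ge c$ does not occur.
\end{proof}

\subsection{The running maximum}

\begin{lemma}\label{runmax}
Suppose that $f$ has slope $\theta>0$ and $Lf\ge f+\lambda$. Then
$F(x)=\max_{y\le x}f(y)$ has slope $\theta$, and
\[
SF\ge F+\min\{\lambda,0\}.
\]
\end{lemma}

\begin{proof}
The maximum exists because $f(y)\to-\infty$ as $y\to-\infty$. For each
$\eta\in(0,\theta)$, there is a $C$ such that $f(x)\le\theta x+\eta|x|+C$ for
all $x$. The right-hand side is increasing in $x$, so it also bounds $F(x)$.
Since $F\ge f$, it follows that $F$ has slope $\theta$.

As $F$ is nondecreasing, $SF=LF$ by \eqref{SL}. If $F(x)=f(x)$, then
\[
LF(x)\ge Lf(x)\ge F(x)+\lambda.
\]
If $F(x)>f(x)$, then $F(x-1)=F(x)\le F(x+1)$, and so
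\[
LF(x)\ge\beta V_x+F(x)\ge F(x).\qedhere
\]
\end{proof}

\subsection{The effective Hamiltonian}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{expansion} with the stated value of $\Hb(\theta)$.
Indeed, if $(t,x)$ ranges over a compact set, then
$\lfloor t/\ep\rfloor+|\lfloor x/\ep\rfloor|=O(1/\ep)$. The error term in
\eqref{expansion} is then $o(1/\ep)$ uniformly, which gives \eqref{limit}. Case
(a) is Theorem \ref{nocontrol}, so let $\delta>0$.

Replacing $(T,\theta)$ by $(T^{-1},-\theta)$ turns $u(n,x)$ into $u(n,-x)$ and
preserves \eqref{hv}. By Theorem \ref{nocontrol}, the tilted free energy for
$T^{-1}$ is $\Lambda_\beta(-\,\cdot\,)=\Lambda_\beta$. We may therefore assume
that $\theta\ge0$.

Let $a$ be the right-hand side of \eqref{unified}, and note that $a\ge b$. By
Lemma \ref{comparison}, \eqref{expansion} holds with $\Hb(\theta)=a$ once we
show that $H^U(\theta)\le a\le H^L(\theta)$ almost surely.

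\emph{Upper bound.} Lemma \ref{drift} and \eqref{SL} give
$H^U(\theta)\le\Gamma(\theta)$. If $\theta<c$, Lemma \ref{barriers} also gives
$H^U(\theta)\le b^+$. Hence $H^U(\theta)\le a$.

\emph{Lower bound.} If $a=b$, use Lemma \ref{barriers}. If $a>b$, then
$\Gamma(\theta)>b$, so the function $f$ from Lemma \ref{drift} satisfies
$Lf=f+\Gamma(\theta)$. There are two cases.
\begin{itemize}
\item If $\theta\ge c$, then $f$ is nondecreasing. So $Sf=Lf=f+a$, and
$H^L(\theta)\ge a$.
\item If $\theta<c$, then $b^+\ge a>b$, so $b^+=0$ and
$a=\min\{\Gamma(\theta),0\}$. For $\theta>0$, Lemma \ref{runmax} gives
$H^L(\theta)\ge a$. For $\theta=0$, the zero function satisfies $S0\ge0$, so
$H^L(0)\ge0\ge a$.
\end{itemize}

It remains to read (b), (c) and (d) off \eqref{unified}. In case (b), we have
$c=\infty$ and $b^+=0$. In case (c), we have $b^+=b\le\Gamma(\theta)$. In case
(d), we have $b^+=0$ and $\kappa>\beta$. Lemma \ref{correctors}(a) gives
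$\gamma(\kappa)>0$ and $\cosh\gamma(\kappa)<e^\kappa=\cosh c$, so
\[
\bar\theta:=c-\gamma(\kappa)\in(0,c).
\]
By \eqref{Lambda}, for $0\le\theta<c$ the number
$\Gamma(\theta)=\Lambda_\beta(c-\theta)-\kappa$ is positive if
$\theta<\bar\theta$, zero if $\theta=\bar\theta$, and negative if
$\theta>\bar\theta$. This proves (d), including the uniqueness of $\bar\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{policies}]
We have $u^{\pileft}(n,\cdot)=L^nu_0$. Repeating the proof of Lemma
\ref{comparison} with $L$ in place of $S$, and with $f$ from Lemma \ref{drift},
gives $u^{\pileft}(n,x)\le n\Gamma(\theta)+\theta x+o(n+|x|)$. Together with
\eqref{expansion} and $u\le u^{\pileft}$, this proves the first claim.

If $\Hb(\theta)\ne\Gamma(\theta)$, then $\theta<c$ and $\Hb(\theta)=b^+$. Take
the valley barrier $f_z$ from the proof of Lemma \ref{barriers}, with $r$ chosen
as there so that $A=b^+$. Since $f_z(y)$ is a nondecreasing function of $|y-z|$,
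the policy $\pi^z$ attains the minimum in $Sf_z(y)$ at every site $y$. By
\eqref{fz1}, $u_0\le f_z+r\ell$. Iterating \eqref{fz2} and using \eqref{fz1}
again, we get
\[
u^{\pi^z}(n,x)\le nb^++\theta x+(r+\beta)n/\ell+2r|x-z|+r\ell.
\]
For the nearest $z$ we have $|x-z|=o(|x|)$, and the second claim follows with
$C=r+\beta$.
\end{proof}

\end{document}
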